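\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\V{{\mathcal V}}
\def\U{{\mathcal U}}
\def\dist{\mathop{\rm dist}\nolimits}
\def\lev{\mathop{\rm lev}\nolimits}

\begin{document}

\title{Curves and sheets in the vacant set of\\ fractal Poisson cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the set left uncovered by a Poisson process of cylinders in $\R^d$ whose axes are $k$-dimensional flats, $1\le k\le d-2$, and whose radii may accumulate at zero. For the fractal cylinder model, where $k=1$ and the radii are scale invariant, a phase with non-trivial connected components was known to exist when $d\ge4$. We prove that it also exists when $d=3$. More generally, we characterize the radius measures for which the vacant set has an unbounded component at low intensity. For these measures, the vacant set contains an unbounded $m$-dimensional sheet at low intensity if and only if $k+m<d$. The H\"older exponent of the sheet can be taken close to $1$, although in the scale invariant case there is never a rectifiable vacant curve.
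\end{abstract}

\section{Introduction}\label{s:intro}

Bore straight tunnels through a solid at random: a few wide ones, many narrower ones, and so on without end. Can one still travel within the material that is left, or has it turned into dust? In four or more dimensions, travel is known to be possible when the tunnels are sparse at every scale. In three dimensions, the material in any given plane always turns into dust, and it has been an open question whether curves survive in space. We show that they do, as a case of a theorem on cylinders of every codimension at least two.

\medskip

Let $d\ge3$ and $1\le k\le d-2$. Write $\mu$ for the motion invariant measure on the $k$-dimensional affine subspaces of $\R^d$, which we call \emph{flats}. Let $\rho\ne0$ be a measure on $(0,\infty)$ that is finite on compact sets, and let $\omega$ be a Poisson process of pairs $(E,r)$ with intensity $u\,\mu\otimes\rho$, where $u>0$. The \emph{vacant set} is the closed set
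$$\V=\{x\in\R^d:\ \dist(x,E)\ge r\text{ for all }(E,r)\in\omega\}.$$
There are two natural critical values:
\begin{align*}
u_*&=\inf\{u>0:\text{ a.s. all connected components of $\V$ are bounded}\},\\
u_c&=\inf\{u>0:\text{ a.s. $\V$ is totally disconnected}\}.
\end{align*}
Clearly $u_*\le u_c$. The \emph{fractal model} is the one with
\begin{equation}\label{e:fractal}
\rho(dr)=r^{-(d-k)-1}\,{\bf 1}_{\{r\le1\}}\,dr .
\end{equation}
For $k=1$ it was introduced by Broman, Elias, Mussini and Tykesson \cite{BEMT}. They proved that $0<u_c<\infty$ when $d\ge4$. For $d=3$, they showed that the intersection of $\V$ with a fixed plane is totally disconnected for all $u>0$, and the positivity of $u_c$ remained open. Theorems~\ref{t:high} and~\ref{t:low} below imply that in the fractal model,
\begin{equation}\label{e:main1}
0<u_*\le u_c<\infty\quad\text{for all $d\ge3$ and }1\le k\le d-2 .
\end{equation}
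For general $\rho$, the relevant condition is
\begin{equation}\label{e:cond}
\sup_{t>0}\,t^{d-k}\rho([t,\infty))<\infty\qquad\text{and}\qquad\int_{[1,\infty)}r^{d-k}\rho(dr)<\infty .
\end{equation}
We prove that $u_*$ is always finite, and that
\begin{equation}\label{e:main2}
u_*>0\iff u_c>0\iff\text{$\rho$ satisfies \eqref{e:cond}.}
\end{equation}

The vacant set can contain more than curves. For $1\le m<d$, identify $\R^m$ with $\R^m\times\{0\}\subset\R^d$, and call a continuous map $f:\R^m\to\R^d$ an \emph{$m$-sheet} if
\begin{equation}\label{e:sheet}
\sup_{x\in\R^m}\Big(|f(x)-x|-\frac{|x|}2\Big)<\infty .
\end{equation}
A sheet need not be injective. Its image is unbounded and path-connected, and it projects onto all of $\R^m$ (see the proof of Proposition~\ref{p:obstruct}). Under \eqref{e:cond}, we show that
\begin{equation}\label{e:main3}
\text{$\V$ a.s. contains an $m$-sheet for small $u$}\iff k+m<d .
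\end{equation}
For instance, surfaces can avoid fractal cylinders around lines in $\R^4$, and curves can avoid fractal cylinders around planes in $\R^4$.

\medskip

The model with $k=1$ and $\rho=\delta_1$ is that of Tykesson and Windisch \cite{TW}. They proved that $u_*<\infty$ for $d\ge3$ and that $u_*>0$ for $d\ge4$. Hil\'ario, Sidoravicius and Teixeira \cite{HST} later obtained $u_*>0$ for $d=3$. These cases of \eqref{e:main2} are therefore not new. Lattice models with axis-parallel lines and flats of unit width are treated in \cite{HS,AHLS}. For balls with random radii, the analogue of the moment condition in \eqref{e:cond} is known to be optimal \cite{Gou,Pen,ATT}. The low-intensity arguments of \cite{TW,HST} compare boxes so far apart that only a few cylinders meet two of them. In the fractal model any two boxes share infinitely many cylinders, and cylinders with radius comparable to the box occur at every small scale.

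\medskip

Our proofs start from the main idea of \cite{TW}, which builds on \cite{Szn}. A large crossing forces the appearance of a binary tree of small boxes. The number of such trees is only exponential in the number of leaves. Once each leaf has been given its own cylinders, the leaves are independent and a union bound applies. At high intensity one may simply discard the cylinders shared by several leaves, since this enlarges $\V$. Our proof that $u_*<\infty$ does just this. It adapts the proof in \cite{TW}, with geometric scales as in \cite{Rath}.

\medskip

At low intensity, shared cylinders cannot be discarded. In \cite{TW} they produce an error term in a recursion of the type $p_n\le C_n(p_{n-1}^2+\text{error})$, and this term is the reason for the restriction $d\ge4$. We instead \emph{choose the tree so that no cylinder is used twice}. Cut each cube into $a^d$ children. Call a cube bad if it meets a cylinder of its own scale, or if it has more bad children than a few flats could account for. We grow the tree of a bad cube one branch at a time, steering each new branch away from the cylinders used so far. This gives a quadratic recursion with no error from shared cylinders. A good cube has $O(a^k)$ bad children, and the Lov\'asz local lemma then lets us bend an $m$-dimensional plane around them, scale after scale.

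Recursive notions of good cubes go back to the work on Mandelbrot percolation in \cite{CCD,CCGS}. The need to treat aligned bad boxes separately was recognized in \cite{HST}. Our steering uses a weight function of the kind employed by Erd\H{o}s and Selfridge \cite{ES} and in variants of Schmidt's game \cite{BFS}.

\medskip

Section~\ref{s:notation} fixes the notation and states two standard tools. Section~\ref{s:prel} collects geometric estimates and two obstructions to connectivity. High intensities are treated in Section~\ref{s:high} and low intensities in Section~\ref{s:low}, where we also show that the fractal model has no rectifiable vacant curves.

\medskip

The letters $c,c'$ stand for positive finite constants that depend only on $d$ and may change from line to line. Numbered constants are fixed. Any further dependence is displayed, as in $c(a)$.

\section{Notation}\label{s:notation}

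We write $|\cdot|$ for the Euclidean norm, $|\cdot|_\infty$ for the supremum norm, and $B(x,r)$ for the open Euclidean ball. Let $\nu$ be the rotation invariant probability measure on the $k$-dimensional linear subspaces $F$ of $\R^d$. Let $\lambda_F$ be Lebesgue measure on $F^\perp$, normalized to give mass $1$ to the unit ball. Then (see \cite{SW}, Chapter~13)
\begin{equation}\label{e:mu}
\mu(A)=\int\lambda_F\big(\{y\in F^\perp:\ y+F\in A\}\big)\,\nu(dF).
\end{equation}
Dilation by $t$ multiplies $\mu$ by $t^{d-k}$, and
\begin{equation}\label{e:ball}
\mu\big(\{E:\ \dist(x,E)<r\}\big)=r^{d-k}.
\end{equation}
We refer to a point $(E,r)$ of $\omega$, and also to the open set $\{x:\dist(x,E)<r\}$, as a \emph{cylinder}. Since $\mu$ has no atoms, $\omega$ has no multiple points.

\medskip

Let $a\ge2$ be an integer and put $s_j=a^j$ for $j\in\Z$. The \emph{cubes of level $j$} are the sets $s_j(z+[0,1)^d)$, $z\in\Z^d$. The $a^d$ cubes of level $j-1$ contained in such a cube are its \emph{children}. A cylinder $C=(E,r)$ has \emph{level} $\lev(C)=j$ if $s_{j-1}<r\le s_j$.

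\medskip

We use the following two results.

\emph{Mecke's formula} (\cite{LP}, Chapter~4). Consider a Poisson process with intensity $\kappa$ and measurable sets $A_1,\dots,A_n$. The expected number of tuples $(C_1,\dots,C_n)$ of distinct points of the process with $C_i\in A_i$ for all $i$ equals $\prod_i\kappa(A_i)$.

\emph{The local lemma} (\cite{AS}, Chapter~5). Consider finitely many events of probability at most $p$. Suppose that each is independent of the family formed by all but at most $D$ of the others. If $ep(D+1)\le1$, then with positive probability none of them occurs.

\section{Preliminary results}\label{s:prel}

For $x\in\R^d$, let $H_x=\{E:\dist(x,E)<1/2\}$. By \eqref{e:ball}, $\mu(H_x)=2^{k-d}$.

\begin{lemma}\label{l:mu}
For distinct $x,y\in\R^d$, a segment $\sigma$ of length $|\sigma|$, and $\delta>0$,
\begin{align}
\mu(H_x\cap H_y)&\le c/|x-y|,\label{e:two}\\
\mu\big(\{E:\dist(E,\sigma)\le\delta\}\big)&\ge c'\,\delta^{d-k-1}|\sigma|.\label{e:seg}
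\end{align}
\end{lemma}

\begin{proof}
For $A=H_x\cap H_y$, the integrand in \eqref{e:mu} is at most $1$. It vanishes unless the projection of $x-y$ on $F^\perp$ has length less than $1$. A uniform unit vector $e$ of $F^\perp$ is, under $\nu$, uniform on the unit sphere of $\R^d$. The probability that $|e\cdot(x-y)|<1$ is at most $c/|x-y|$, which gives \eqref{e:two}.

For \eqref{e:seg}, the integrand is the volume of the $\delta$-neighborhood in $F^\perp$ of the projection of $\sigma$. This is at least $c\,\delta^{d-k-1}$ times the length of the projection, and the $\nu$-average of that length is $c'|\sigma|$.
\end{proof}

\begin{lemma}\label{l:children}
There is an integer $c_1=c_1(d)$ such that, for every $a\ge2$, a cylinder of level at most $j-1$ meets at most $c_1a^k$ children of any cube of level $j$.
\end{lemma}

\begin{proof}
By scaling we may take $j=1$. The children met by $(E,r)$ are disjoint unit cubes. They lie within distance $1+\sqrt d$ of $E$ and inside a ball of radius $da$. This region has volume at most $ca^k$.
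\end{proof}

The next proposition gives two reasons why sheets may fail to exist.

\begin{proposition}\label{p:obstruct}
Let $u>0$.
\begin{enumerate}
\item If $\int_{[1,\infty)}r^{d-k}\rho(dr)=\infty$, then $\V$ is a.s. empty.
\item If $k+m\ge d$, then a.s. no $m$-sheet has its image in $\V$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{e:ball}, the cylinders containing $B(0,R)$ have total intensity at least $u\int_{[2R,\infty)}(r/2)^{d-k}\rho(dr)$. In the first case this is infinite for every $R$, so every ball is a.s. covered.

For the second statement, call a $(d-m)$-dimensional subspace $L$ \emph{steep} if it is complementary to $\R^m$ and the projection $P$ onto $\R^m$ along $L$ has norm less than $2$. The orthogonal complement of $\R^m$ is steep. Since $k\ge d-m$, the subspaces $F$ that contain a steep $L$ form a non-empty open set. The flats with such a direction have infinite $\mu$-measure. Hence a.s. there is $(E,r)\in\omega$ with $E\supseteq y+L$ for some point $y$ and some steep $L$.

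Let $f$ be an $m$-sheet. By \eqref{e:sheet} and $\|P\|<2$, the continuous map $x\mapsto Py-P(f(x)-x)$ sends a large closed ball of $\R^m$ into itself. At a fixed point $x$, which exists by Brouwer's theorem, we have $Pf(x)=Py$. Thus $f(x)\in y+L\subseteq E$, and $f(x)\notin\V$.
\end{proof}

\section{Absence of connectivity for high intensities}\label{s:high}

In this section we prove the upper bounds on $u_*$ and $u_c$. The argument follows Section~4 of \cite{TW}.

\begin{theorem}\label{t:high}
There is $c_2=c_2(d)$ with the following properties. Put $v(t)=u\,t^{d-k}\rho([t,\infty))$.
\begin{enumerate}
\item If $v(t)\ge c_2$ for some $t>0$, then a.s. all components of $\V$ are bounded.
\item If $v(t)\ge c_2$ for arbitrarily small $t$, then $\V$ is a.s. totally disconnected.
\end{enumerate}
\end{theorem}

\begin{proof}
A \emph{path} in $\Z^d$ is a sequence whose steps have supremum norm $1$. Let $g\ge8$ be an integer. For $y\in\Z^d$, define families of subsets of $\Z^d$ by ${\mathcal T}_0(y)=\{\{y\}\}$ and
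$${\mathcal T}_n(y)=\big\{A\cup A':\ A\in{\mathcal T}_{n-1}(y),\ A'\in{\mathcal T}_{n-1}(y'),\ |y-y'|_\infty=g^n\big\}.$$
The members of ${\mathcal T}_n(y)$ lie within $|\cdot|_\infty$-distance $2g^n$ of $y$. The two halves $A$ and $A'$ are therefore at distance at least $g^n-4g^{n-1}\ge g^n/2$. It follows that each $A\in{\mathcal T}_n(y)$ has $2^n$ points, and that
\begin{equation}\label{e:sparse}
\sum_{x'\in A\setminus\{x\}}\frac1{|x-x'|}\le\sum_{i\ge1}2^{i-1}\frac2{g^i}\le\frac4g\qquad\text{for }x\in A.
\end{equation}
Iterating the inequality $|{\mathcal T}_n(y)|\le(3g^n)^d|{\mathcal T}_{n-1}(y)|^2$ gives
\begin{equation}\label{e:count}
|{\mathcal T}_n(y)|\le(3g^2)^{d2^n}.
\end{equation}

Every path from $y$ that ends at distance at least $2g^n$ contains a member of ${\mathcal T}_n(y)$. This is clear for $n=0$. For $n\ge1$, the path visits some $y'$ with $|y-y'|_\infty=g^n$, and it ends at distance at least $g^n\ge2g^{n-1}$ from $y'$. We may thus apply the induction hypothesis at both $y$ and $y'$.

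Now fix $t$, and let $S_y$ be the closed cube of side $t/\sqrt d$ centered at $ty/\sqrt d$. Call $y$ \emph{blocked} if there is $(E,r)\in\omega$ with $r\ge t$ and $E\in tH_{y/\sqrt d}$. In this case $S_y\cap\V=\emptyset$.

Let $A\in{\mathcal T}_n(y)$. For each $x\in A$, discard from $H_{x/\sqrt d}$ the flats that also belong to $H_{x'/\sqrt d}$ for another $x'\in A$. By \eqref{e:two} and \eqref{e:sparse}, we can fix $g=g(d)$ so that what remains has measure at least $2^{k-d-1}$. The remaining sets are disjoint, so
$$\P[\text{no point of $A$ is blocked}]\le\exp\big(-v(t)\,2^{k-d-1}2^n\big).$$
In view of \eqref{e:count}, we can choose $c_2$ so that $v(t)\ge c_2$ implies
\begin{equation}\label{e:decay}
\P[\text{an unblocked path leads from $y$ to distance at least }2g^n]\le e^{-2^n}
\end{equation}
for all $y$ and $n$.

If $\Gamma\subseteq\V$ is connected, then the sites $y$ with $S_y\cap\Gamma\ne\emptyset$ are unblocked. Any two of them are joined by a path of such sites, for otherwise $\Gamma$ would split into two disjoint non-empty relatively closed sets. Letting $n\to\infty$ in \eqref{e:decay} proves the first statement.

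For the second, fix $R,D>0$. By \eqref{e:decay}, the probability that a connected subset of $\V$ with diameter at least $D$ meets $B(0,R)$ is at most $c(1+R/t)^d\exp(-c'(D/t)^{c'})$, provided that $t$ is small and $v(t)\ge c_2$. This bound tends to zero with $t$. As $R$ and $D$ are arbitrary, the proof is complete.
\end{proof}

Since $\rho\ne0$, Theorem~\ref{t:high} shows that $u_*<\infty$. In the fractal model, $v(t)\to u/(d-k)$ as $t\to0$, so that $u_c<\infty$ as well.

Suppose next that \eqref{e:cond} fails. If the integral diverges, then $\V$ is empty by Proposition~\ref{p:obstruct}. If it converges, then $t^{d-k}\rho([t,\infty))$ is bounded on each interval $[t_0,\infty)$ with $t_0>0$, and so it must be unbounded as $t\to0$. Theorem~\ref{t:high} then applies for every $u>0$. In both cases $u_*=u_c=0$.

\section{Curves and sheets for low intensities}\label{s:low}

The following theorem completes the proofs of \eqref{e:main1}, \eqref{e:main2} and \eqref{e:main3}. Its case $d=3$, $k=m=1$ answers the question left open in \cite{BEMT}.

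\begin{theorem}\label{t:low}
Assume \eqref{e:cond}, and let $k+m<d$ and $0<\beta<1$. There is $u_0=u_0(d,\rho,\beta)>0$ such that for $u\le u_0$, a.s. there exists a locally $\beta$-H\"older $m$-sheet with image in $\V$.
\end{theorem}

The proof has a probabilistic part, Proposition~\ref{p:bad}, and a deterministic part, Proposition~\ref{p:sheet}. Both concern the following family of cubes.

Fix $a\ge2$ and put $N=3c_1a^k$, with $c_1$ from Lemma~\ref{l:children}. A cube is \emph{hit} if it meets a cylinder of $\omega$ of its own level. Let ${\mathcal B}_0$ be the family of hit cubes. Let ${\mathcal B}_{n+1}$ consist of ${\mathcal B}_n$ together with all cubes that have at least $N$ children in ${\mathcal B}_n$. A cube is \emph{bad} if it lies in some ${\mathcal B}_n$, and \emph{good} otherwise. Since the families ${\mathcal B}_n$ increase,
\begin{equation}\label{e:good}
\text{a good cube is not hit and has fewer than $N$ bad children.}
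\end{equation}
Let $h_j$ be the expected number of cylinders of level $j$ that meet a given cube of level $j$.

\begin{proposition}\label{p:bad}
If $\sup_jh_j\le a^{-2d}/4$, then every cube $Q$ of level $j$ satisfies
\begin{equation}\label{e:pj}
\P[Q\text{ is bad}]\le p_j:=\sum_{i\ge0}2^{-i}h_{j-i}.
\end{equation}
\end{proposition}

\begin{proof}
A \emph{pattern} for $Q$ is a finite ordered rooted tree in which every vertex has zero or two offspring, with a labelling of the vertices by cubes. The root is labelled by $Q$, and each offspring is labelled by a child of the cube of its parent. Two offspring may carry the same label.

A \emph{witness} for $Q$ is a pattern together with an assignment of \emph{distinct} cylinders of $\omega$ to its leaves, such that the cylinder of each leaf meets the cube of that leaf and has the same level. In a binary tree, the sum of $2^{-\text{depth}}$ over the leaves is $1$. Therefore the cylinders of a witness for a cube of level $j$ have levels at most $j$, and
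\begin{equation}\label{e:kraft}
\sum_{C\text{ in the witness}}2^{\lev(C)-j}=1 .
\end{equation}

For a cube $Q$ of level $j$ and a finite set $\U$ of cylinders of $\omega$, define the weight
$$W(Q,\U)=\sum_{C\in\U:\ \lev(C)\le j,\ C\cap Q\ne\emptyset}2^{\lev(C)-j}.$$
One should think of $\U$ as the set of cylinders already used by other branches. The next lemma is the heart of the argument.

\begin{lemma}\label{l:witness}
If $Q$ is bad and $W(Q,\U)<1$, then $Q$ has a witness that uses no cylinder of $\U$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:witness}]
We argue by induction on $n$ for $Q\in{\mathcal B}_n$, simultaneously for all $\U$. Let $j$ be the level of $Q$.

Suppose first that $Q$ is hit, by a cylinder $C$ of level $j$. Then $C\notin\U$, since $C$ alone would contribute $1$ to $W(Q,\U)$. The one-vertex pattern with the cylinder $C$ is the required witness. This covers the case $n=0$.

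Now suppose that $Q$ is not hit. Then $n\ge1$, and $Q$ has at least $N$ children in ${\mathcal B}_{n-1}$. A cylinder that contributes to the weight of a child also contributes to the weight of $Q$, with half the amount. By Lemma~\ref{l:children}, it contributes to at most $c_1a^k$ children. Summing over the children $Q'$ of $Q$ gives
\begin{equation}\label{e:avg}
\sum_{Q'}W(Q',\U)\le2c_1a^k\,W(Q,\U)<2c_1a^k .
\end{equation}
Hence some child $Q_1\in{\mathcal B}_{n-1}$ satisfies $W(Q_1,\U)<1$. By induction, $Q_1$ has a witness whose set of cylinders $\U_1$ is disjoint from $\U$.

By \eqref{e:kraft} applied to $Q_1$ and Lemma~\ref{l:children}, we have $\sum_{Q'}W(Q',\U_1)\le c_1a^k$. Together with \eqref{e:avg}, this yields
$$\sum_{Q'}W(Q',\U\cup\U_1)<3c_1a^k=N .$$
Hence some child $Q_2\in{\mathcal B}_{n-1}$ satisfies $W(Q_2,\U\cup\U_1)<1$. By induction, $Q_2$ has a witness that uses no cylinder of $\U\cup\U_1$. Attaching the two witnesses to a root labelled by $Q$ finishes the proof.
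\end{proof}

We return to the proof of Proposition~\ref{p:bad}. Taking $\U=\emptyset$, we see that every bad cube has a witness. By Mecke's formula, the expected number of witnesses with a given pattern is the product, over the leaves, of $h_i$ with $i$ the level of the leaf. Let $z_j^{(n)}$ be the sum of these products over all patterns of height at most $n$ for a cube of level $j$. Decomposing a pattern at its root gives
\begin{equation}\label{e:rec}
z_j^{(0)}=h_j,\qquad z_j^{(n+1)}=h_j+\big(a^d\,z_{j-1}^{(n)}\big)^2 .
\end{equation}
By hypothesis, $a^{2d}p_{j-1}\le1/2$ for all $j$. We have $z_j^{(0)}\le p_j$, and if $z_{j-1}^{(n)}\le p_{j-1}$, then
$$z_j^{(n+1)}\le h_j+p_{j-1}/2=p_j .$$
Thus $z_j^{(n)}\le p_j$ for all $j$ and $n$. The expected number of witnesses for $Q$ is therefore at most $p_j$, which proves \eqref{e:pj}.
\end{proof}

We now construct the sheet. In the next statement, $\omega$ is a fixed configuration.

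\begin{proposition}\label{p:sheet}
There is $c_3=c_3(d)\ge2$ such that the following holds whenever $k+m<d$ and $a\ge c_3$. Suppose that for some integer $J\ge0$,
\begin{equation}\label{e:J}
\text{for all $j\ge J$, all cubes of level $j-1$ meeting $B(0,20d\,s_j)$ are good.}
\end{equation}
Then $\V$ contains the image of an $m$-sheet that is locally H\"older with exponent $\gamma=\log a/\log(2a)$.
\end{proposition}

\begin{proof}
We start from a parametrization of the plane $\R^m$ and add one perturbation for each level. The perturbation of level $j$ has size $s_j$ and varies on the parameter scale $t_j=(2a)^j$. Note that
$$t_j^\gamma=s_j,\qquad s_j/t_j=2^{-j},\qquad\gamma\ge1/2 .$$
The second relation keeps the slopes of the coarser perturbations from accumulating.

\medskip

\emph{Step 1: the perturbations.} Define $\psi:\R^m\to\R^m$ by
$$\psi(x)=x\,\max(|x|,t_J)^{\gamma-1}.$$
This is a Lipschitz homeomorphism with a locally Lipschitz inverse. Its derivative at $x$ has norm at most $\max(|x|,t_J)^{\gamma-1}$ wherever it exists.

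The \emph{$j$-cells} are the closed cubes of the lattice $t_j\Z^m$. Given vectors $\xi_{j,v}\in\R^d$ with $|\xi_{j,v}|\le s_j$ for $v\in t_j\Z^m$, let
$$\eta_j(x)=\sum_{v\in t_j\Z^m}\xi_{j,v}\prod_{i=1}^m\Big(1-\frac{|x_i-v_i|}{t_j}\Big)_+ .$$
On each $j$-cell, $\eta_j(x)$ is a convex combination of the vectors at the $2^m$ vertices of the cell. Moreover,
\begin{equation}\label{e:eta}
|\eta_j|\le s_j\qquad\text{and}\qquad\text{$\eta_j$ is Lipschitz with constant }2d\,2^{-j}.
\end{equation}
Call a vertex $v\in t_j\Z^m$ \emph{pinned} if $j\ge J$ and $|v|\le17d\,t_j$. We always take $\xi_{j,v}=0$ at pinned vertices. Consequently,
\begin{equation}\label{e:pin}
\eta_j(x)=0\quad\text{if $j\ge J$ and }|x|\le16d\,t_j .
\end{equation}

Fix $n>J$ and let $D_n=[-t_n,t_n]^m$, which is a finite union of $j$-cells for each $j\le n$. We take $\xi_{j,v}=0$ if $j>n$ or $v\notin D_n$, and we write $\varphi_j=\psi+\sum_{i\ge j}\eta_i$. We will choose $\eta_n,\eta_{n-1},\dots$ successively, in such a way that the following holds for all $j\le n$:
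\begin{equation}\label{e:Pj}
\text{all cubes of level $j$ within distance $3s_j$ of $\varphi_{j+1}(D_n)$ are good.}
\end{equation}
For $j=n$ this follows from \eqref{e:J}, because $\varphi_{n+1}=\psi$ and $|\psi|\le d\,s_n$ on $D_n$.

\medskip

\emph{Step 2: from level $j$ to level $j-1$.} Assume \eqref{e:Pj} for some $j\le n$. Choose the vectors $\xi_{j,v}$ at the unpinned vertices in $D_n$ independently and uniformly in $B(0,s_j)$. We say that a $j$-cell $\Delta\subseteq D_n$ \emph{fails} if some bad cube of level $j-1$ lies within distance $3s_{j-1}$ of $\varphi_j(\Delta)$. It suffices to find a choice for which no cell fails.

Suppose first that $\Delta$ has a pinned vertex. Then $j\ge J$ and $|x|\le18d\,t_j$ on $\Delta$. By \eqref{e:pin}, $\eta_i$ vanishes on $\Delta$ for all $i>j$. Hence $|\varphi_j|\le(18d+1)s_j$ on $\Delta$, and \eqref{e:J} shows that $\Delta$ cannot fail.

Suppose now that $\Delta$ has no pinned vertex. If $j\ge J$, then $|x|\ge t_j$ on $\Delta$, while if $j<J$, then $t_J\ge t_j$. In either case, $\psi$ is Lipschitz on $\Delta$ with constant $t_j^{\gamma-1}=2^{-j}$. By \eqref{e:eta}, both $\varphi_{j+1}$ and $\varphi_j$ are Lipschitz on $\Delta$ with constant $5d\,2^{-j}$, whatever the choice of the vectors.

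In particular, $\varphi_{j+1}(\Delta)$ has diameter at most $cs_j$. At most $c$ cubes of level $j$ lie within distance $3s_j$ of this set, and they are good by \eqref{e:Pj}. Let ${\mathcal L}_\Delta$ be the list of their bad children. It does not depend on $\eta_j$, and by \eqref{e:good},
$$|{\mathcal L}_\Delta|\le cN\le c'a^k .$$
Since $|\eta_j|+3s_{j-1}\le3s_j$, any bad cube that makes $\Delta$ fail belongs to ${\mathcal L}_\Delta$.

Divide $\Delta$ into its $(2a)^m$ cells of level $j-1$. On each of them, the oscillation of $\varphi_j$ is at most $c\,2^{-j}t_{j-1}\le cs_{j-1}$. So there is $c_4=c_4(d)$ such that failure of $\Delta$ implies the event
$$A_\Delta=\left\{\begin{array}{c}\text{for the center $x$ of some $(j-1)$-cell in $\Delta$, the point $\varphi_j(x)$}\\ \text{is within distance $c_4s_{j-1}$ of a cube in ${\mathcal L}_\Delta$}\end{array}\right\}.$$
For fixed $x\in\Delta$, the vector $\eta_j(x)$ is a convex combination of $2^m$ independent uniform vectors, and one of the coefficients is at least $2^{-m}$. Its density is thus bounded by $cs_j^{-d}$. The probability of $A_\Delta$ is therefore at most
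\begin{equation}\label{e:LLL}
c\,(2a)^m\,|{\mathcal L}_\Delta|\,\Big(\frac{s_{j-1}}{s_j}\Big)^d\le c'a^{m+k-d}\le\frac{c'}a .
\end{equation}
This is where the assumption $k+m<d$ is used.

The event $A_\Delta$ depends only on the vectors at the vertices of $\Delta$, and $\Delta$ shares a vertex with at most $3^m-1$ other cells. If $c_3$ is large enough, the local lemma provides a choice of $\eta_j$ for which no $A_\Delta$ occurs. This proves \eqref{e:Pj} at level $j-1$ and completes the induction.

\medskip

\emph{Step 3: passage to the limit.} By \eqref{e:eta}, the series $\varphi^{(n)}=\psi+\sum_{i\le n}\eta_i$ converges uniformly, and $|\varphi^{(n)}-\varphi_{j+1}|\le2s_j$ for $j\le n$. By \eqref{e:Pj}, for $x\in D_n$ and $j\le n$, the cube of level $j$ containing $\varphi^{(n)}(x)$ is good, and hence not hit. Thus
\begin{equation}\label{e:avoid}
\text{$\varphi^{(n)}(D_n)$ meets no cylinder of level at most $n$.}
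\end{equation}

The vectors $\xi_{j,v}$ depend on $n$. Pass to a subsequence of values of $n$ along which all of them converge, and from now on let $\eta_j$ be defined by the limits. Properties \eqref{e:eta} and \eqref{e:pin} persist. They show that along the subsequence, $\varphi^{(n)}$ converges locally uniformly to
$$\varphi=\psi+\sum_{j\in\Z}\eta_j .$$
Since cylinders are open, \eqref{e:avoid} implies that $\varphi(\R^m)\subseteq\V$.

If $t_{l-1}<|x-y|\le t_l$, then by \eqref{e:eta},
$$\sum_{j\in\Z}|\eta_j(x)-\eta_j(y)|\le\sum_{j\le l}2s_j+\sum_{j>l}2d\,2^{-j}t_l\le cs_l\le ca\,|x-y|^\gamma .$$
So $\varphi$ is locally $\gamma$-H\"older.

Finally, fix $x$. If $\eta_j(x)=0$ for all $j\ge J$, then $|\varphi(x)-\psi(x)|\le s_J$. Otherwise, let $j$ be the largest index with $\eta_j(x)\ne0$. By \eqref{e:pin}, $|x|\ge16t_j$, so that $|\psi(x)|=|x|^\gamma\ge4s_j$. In this case $|\varphi(x)-\psi(x)|\le2s_j\le|\psi(x)|/2$. It follows that $f=\varphi\circ\psi^{-1}$ satisfies \eqref{e:sheet}. It is locally $\gamma$-H\"older and has the same image as $\varphi$.
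\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:low}]
Fix an integer $a\ge c_3$ with $\log a/\log(2a)\ge\beta$. A cylinder of level $j$ can meet a cube of level $j$ only if its flat passes within distance $(d+1)s_j$ of the center of the cube. By \eqref{e:ball},
$$h_j\le c(a)\,u\,s_{j-1}^{d-k}\,\rho\big((s_{j-1},s_j]\big).$$
The first part of \eqref{e:cond} lets us choose $u_0>0$ such that $\sup_jh_j\le a^{-2d}/4$ for $u\le u_0$. The second part gives $\sum_{j\ge0}h_j<\infty$. Consequently,
$$\sum_{j\ge0}p_j\le2\sum_{l\ge0}h_l+\sum_{l<0}2^{l+1}h_l<\infty .$$
At most $c(a)$ cubes of level $j-1$ meet $B(0,20d\,s_j)$. By Proposition~\ref{p:bad} and the Borel--Cantelli lemma, a.s. there is a $J$ for which \eqref{e:J} holds. The theorem now follows from Proposition~\ref{p:sheet}.
\end{proof}

The exponent $\beta=1$ cannot be reached in Theorem~\ref{t:low}. The following proposition is the analogue of a known property of Mandelbrot percolation, compare \cite{Cha}.

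\begin{proposition}\label{p:rect}
In the fractal model \eqref{e:fractal}, for every $u>0$, a.s. $\V$ contains no non-constant rectifiable curve.
\end{proposition}

\begin{proof}
Let $0<\varepsilon<1/8$, and let $Q$ be a dyadic cube of side $s=2^{-j}\le1$. Fix a family $\Sigma_Q$ of at most $c\,\varepsilon^{-2d}$ segments of length at least $s/2$ with the following property: for every segment of length $s$ with an endpoint in $Q$, some member of $\Sigma_Q$ lies in its $\varepsilon s$-neighborhood. Call $Q$ \emph{passable} if, for some $\sigma\in\Sigma_Q$, no $(E,r)\in\omega$ satisfies both
$$3\varepsilon s<r\le6\varepsilon s\qquad\text{and}\qquad\dist(E,\sigma)\le\varepsilon s .$$
By \eqref{e:fractal} and \eqref{e:seg}, for each $\sigma$ such cylinders have total intensity at least $cu/\varepsilon$. We may therefore fix $\varepsilon$ so small that
$$\P[Q\text{ is passable}]\le c\,\varepsilon^{-2d}e^{-c'u/\varepsilon}\le2^{-d-1}.$$

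Cubes of different sizes involve disjoint ranges of radii. Hence, for a dyadic cube of side $2^{-n}$, the probability that it and all its ancestors of side at most $2^{-j}$ are passable is at most $2^{-(d+1)(n-j)}$. A unit cube contains only $2^{dn}$ cubes of side $2^{-n}$. Letting $n\to\infty$ for each $j$, we conclude that a.s. there is no point for which all sufficiently small dyadic cubes containing it are passable.

Suppose that $\V$ contains a non-constant rectifiable curve. Parametrized by arc length, the curve has a non-zero derivative at some interior time. Let $x$ be its position at that time. For all small $s$, the tangent segment of length $s$ starting at $x$ lies within distance $\varepsilon s$ of $\V$. So if $Q\ni x$ has side $s$, some $\sigma\in\Sigma_Q$ lies within distance $2\varepsilon s$ of $\V$. A cylinder with $r>3\varepsilon s$ and $\dist(E,\sigma)\le\varepsilon s$ would then contain a point of $\V$, which is impossible. Thus all small dyadic cubes containing $x$ are passable, and this has probability zero.
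\end{proof}

\begin{remark}
We close with an extension and some questions.
\begin{enumerate}
\item The proof of Theorem~\ref{t:low} does not use rotation invariance. It holds for any probability measure $\nu$ in \eqref{e:mu}, for example for cylinders parallel to the coordinate subspaces.
\item Can the sheets in Theorem~\ref{t:low} be chosen injective when $m\ge2$?
\item Is $u_*=u_c$ in the fractal model?
\item For $1\le m<d-k$, is the critical intensity for the existence of a vacant $m$-sheet strictly decreasing in $m$?
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{ATT} D. Ahlberg, V. Tassion and A. Teixeira. Existence of an unbounded vacant set for subcritical continuum percolation. \emph{Electron. Commun. Probab.} 23, 2018.

\bibitem{AS} N. Alon and J. Spencer. \emph{The Probabilistic Method}. Wiley, fourth edition, 2016.

\bibitem{AHLS} M. Aymone, M. Hil\'ario, B. de Lima and V. Sidoravicius. Bernoulli hyperplane percolation. In \emph{In and Out of Equilibrium 3}. Birkh\"auser, 2021.

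\bibitem{BFS} R. Broderick, L. Fishman and D. Simmons. Quantitative results using variants of Schmidt's game: dimension bounds, arithmetic progressions, and more. \emph{Acta Arith.} 188, 2019.

\bibitem{BEMT} E. Broman, O. Elias, F. Mussini and J. Tykesson. The fractal cylinder process: existence and connectivity phase transitions. \emph{Ann. Appl. Probab.} 31, 2021.

\bibitem{CCD} J. T. Chayes, L. Chayes and R. Durrett. Connectivity properties of Mandelbrot's percolation process. \emph{Probab. Theory Related Fields} 77, 1988.

\bibitem{CCGS} J. T. Chayes, L. Chayes, E. Grannan and G. Swindle. Phase transitions in Mandelbrot's percolation process in three dimensions. \emph{Probab. Theory Related Fields} 90, 1991.

\bibitem{Cha} L. Chayes. On the absence of directed fractal percolation. \emph{J. Phys. A} 28, 1995.

\bibitem{ES} P. Erd\H{o}s and J. Selfridge. On a combinatorial game. \emph{J. Combin. Theory Ser. A} 14, 1973.

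\bibitem{Gou} J.-B. Gou\'er\'e. Subcritical regimes in the Poisson Boolean model of continuum percolation. \emph{Ann. Probab.} 36, 2008.

\bibitem{HS} M. Hil\'ario and V. Sidoravicius. Bernoulli line percolation. \emph{Stochastic Process. Appl.} 129, 2019.

\bibitem{HST} M. Hil\'ario, V. Sidoravicius and A. Teixeira. Cylinders' percolation in three dimensions. \emph{Probab. Theory Related Fields} 163, 2015.

\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.

\bibitem{Pen} M. Penrose. Non-triviality of the vacancy phase transition for the Boolean model. \emph{Electron. Commun. Probab.} 23, 2018.

\bibitem{Rath} B. R\'ath. A short proof of the phase transition for the vacant set of random interlacements. \emph{Electron. Commun. Probab.} 20, 2015.

\bibitem{SW} R. Schneider and W. Weil. \emph{Stochastic and Integral Geometry}. Springer, 2008.

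\bibitem{Szn} A.-S. Sznitman. Vacant set of random interlacements and percolation. \emph{Ann. of Math.} 171, 2010.

\bibitem{TW} J. Tykesson and D. Windisch. Percolation in the vacant set of Poisson cylinders. \emph{Probab. Theory Related Fields} 154, 2012.

\end{thebibliography}

\end{document}
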